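\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}

\begin{document}
\title{A structure theorem for quasi-Hopf algebras of dimension $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complex quasi-Hopf algebra whose dimension is a product of
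two primes is semisimple or twist equivalent to a Taft algebra. More
generally, the Taft algebras give the only non-semisimple finite tensor
categories of such Frobenius--Perron dimension. Unlike in the Hopf case,
there is no dual algebra in which to look for grouplike elements. We use
instead a class equation, valid without semisimplicity, which is obtained
from quasi-Hopf bimodules. We also prove that, in any dimension, a
semisimple quotient of prime index of a non-semisimple quasi-Hopf algebra
is the quotient by the Jacobson radical.
\end{abstract}

\section*{Introduction}

Let $p$ and $q$ be primes. A complex Hopf algebra of dimension $p$ is a
group algebra \cite{zhu}, and one of dimension $p^2$ is a group algebra or
a Taft algebra \cite{ng1}. It was a long-standing conjecture that Hopf
algebras of dimension $pq$, with $p\neq q$, are semisimple. This was proved
for $p=2$ in \cite{ng2} and for primes close to each other in
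\cite{eg3,ng3}, and it was recently settled by Zhen, Liu and Yu \cite{zly}.

For quasi-Hopf algebras, the semisimple ones of these dimensions are
classified in \cite{eno,ego}. Without semisimplicity, the closest results we
know are the classification of the quasi-Hopf algebras whose radical is a
quasi-Hopf ideal of prime codimension \cite{eg2}, and the cases of dimension
$4$ \cite{eg1} and $6$ \cite{bm}. The problem is thus to find all
non-semisimple quasi-Hopf algebras of dimension $pq$. We show that there are
none if $p\neq q$, and only the Taft algebras, up to twist, if $p=q$.
The usual first step is not available here. If $H$ is a non-semisimple Hopf
algebra of odd dimension, Radford's formula and the trace of $S^2$ give a
nontrivial grouplike element in $H$ or in $H^*$. But the dual of a quasi-Hopf
algebra is not a quasi-Hopf algebra, and its antipode is only determined up
to conjugation. So we have to deal with an algebra which may have
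{\it no} proper nontrivial quotient at all.

We begin with the quasi-Hopf bimodules $V\ot H$ of Hausser and Nill
\cite{hn}, which Panaite and Van Oystaeyen used to recognize smash products
\cite{pvo}. Dividing them by commutators, we construct an $H$-module $L$ on
which the Grothendieck ring of $H$ acts with all traces divisible by
$\dim H$. This gives a non-semisimple version of the class equation of Kac
and Zhu (for the semisimple case see \cite{zhu,lo,os}). It also gives the
theorem on quotients of prime index, which reduces the problem to \cite{eg2}
whenever $H$ has a proper nontrivial quotient. If there is no such quotient
and $p\neq q$, the class equation forces the Cartan matrix of $H$ to be
nonsingular. In odd dimension we exclude this by proving that unimodular
quasi-Hopf algebras are pivotal. The dimensions $2q$ and $p^2$ are finished
by counting. The result of \cite{zly} is not used.

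As an application, we obtain the same classification for arbitrary finite
tensor categories of Frobenius--Perron dimension $pq$.

\section{Preliminaries}

We work over $\C$. For every prime $\ell$ we fix an isomorphism
$\overline{\Q}_\ell\simeq\C$, so that $\Z_\ell\subset\C$. Throughout, $H$ is
a quasi-Hopf algebra \cite{d} of finite dimension $n$, and $\cC$ is its
category of finite dimensional left modules. This is a finite tensor
category, and we refer to \cite{egno} for the terminology. Associativity
constraints are omitted, and $\Hom$ means $\Hom_H$. The trivial module is
$\one$, and $P(V)$ is the projective cover of $V$. Sums over $V$ run over the
simple modules. Projective and injective modules coincide, and they are
stable under tensoring with any module on either side. The two duals satisfy
\begin{equation}\label{adj}
\begin{aligned}
\Hom(U\ot X,W)&\simeq\Hom(U,W\ot X^*),\\
\Hom(X\ot U,W)&\simeq\Hom(U,{}^*X\ot W).
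\end{aligned}
\end{equation}

Let $p_R=p^1\ot p^2$ and $q_R=q^1\ot q^2$ be the elements of \cite{hn1}.
They satisfy $\Delta(h_1)p_R(1\ot S(h_2))=p_R(h\ot 1)$ and
$\Delta(q^1)p_R(1\ot S(q^2))=1\ot1$. For a module $N$, a vector $y\in N$ and
a linear form $u$ on $N$, define $\iota_y:H\to H\ot N$ and
$\pi_u:H\ot N\to H$ by
\[
\iota_y(h)=h_1p^1\ot h_2p^2y,\qquad
\pi_u(h\ot y)=u(S(q^2h_2)y)\,q^1h_1 .
\]
The maps $\iota_y$ are $H$-linear. If $y_j$, $y^j$ are dual bases for $N$,
the two identities give $\sum_j\iota_{y_j}\pi_{y^j}=\id$. By dimension, the
$\iota_{y_j}$ and $\pi_{y^j}$ are then the injections and projections of a
decomposition of $H\ot N$ into copies of $H$. For every module map $g$ we
have
\begin{equation}\label{nat}
(\id\ot g)\,\iota_y=\iota_{g(y)},\qquad
\pi_u\,(\id\ot g)=\pi_{u\circ g}.
\end{equation}
In other words, $H\ot N$ is naturally isomorphic to the free module on the
vector space $N$. Passing to $H^{cop}$, the same holds for $N\ot H$.

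Let $K$ be the Grothendieck ring of $\cC$ and $d:K\to\Z$ the dimension
homomorphism. A module and its class are denoted by the same letter, and the
subscripts $\Q$, $\C$ indicate extension of scalars. Let $\Pi$ be the free
abelian group on the $P(V)$. It is a $K$-bimodule, and the Cartan map
$\kappa:\Pi\to K$ is a bimodule map, whose image is an ideal $I$. We put
$\langle P,X\rangle=\dim\Hom(P,X)$, which is a perfect pairing between $\Pi$
and $K$. For a linear form $u$ on $K$ let
\[
a_u=\sum_V u(V^*)\,P(V),\qquad\text{so that}\quad
\langle a_u,X\rangle=u(X^*).
\]
This identifies the dual of $K$ with $\Pi$, also after extending scalars.
By (\ref{adj}),
\begin{equation}\label{dual}
x\,a_u\,y=a_{u'},\qquad\text{where}\quad u'(w)=u(y^{**}wx).
\end{equation}
The class $R=a_d\in\Pi$ of the regular module satisfies $xR=Rx=d(x)R$. Since
$H$ is a Frobenius algebra \cite{hn}, we have
\begin{equation}\label{reg}
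\kappa(R)=\sum_V d(P(V))\,V,\qquad n=\sum_V d(V)\,d(P(V)).
\end{equation}
Thus $e_0=\kappa(R)/n$ is a central idempotent with $K_\C e_0=\C e_0$. In
particular, $d$ occurs once in the regular representation of $K_\C$, and
every other irreducible representation kills $e_0$.

By a {\it quotient} of $H$ we mean a quotient quasi-bialgebra. Quotients
correspond to the full subcategories of $\cC$ which contain $\one$ and are
closed under direct sums, subquotients and tensor products. We call $H$
{\it unimodular} if the socle of $P(\one)$, which is always one dimensional,
is $\one$. We call $H$ {\it pivotal} if $\id\simeq(-)^{**}$ as tensor
functors. The following known results will be used.

\begin{enumerate}
\item[(A)] A quotient of $H$ is a quasi-Hopf algebra, and its dimension
divides $n$ \cite{sch}.
\item[(B)] $\operatorname{Ext}^1(\one,\one)=0$ \cite[Theorem 4.4.1]{egno}.
\item[(C)] If $H$ is unimodular, then $\id\simeq(-)^{****}$ as tensor
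functors \cite[Section 7.19]{egno}. If it is also pivotal, then the socle of
$P(V)$ is $V$ for every simple $V$ \cite[Section 6.4]{egno}.
\item[(D)] If $H$ is pivotal and not semisimple, then its Cartan matrix is
singular, that is, $I_\Q\neq K_\Q$ \cite[Theorem 2.16]{eo}.
\item[(E)] If $H$ is semisimple, then so is $K_\C$, and the coefficient of
$\one$ in $x\in K$ is $\sum_\rho\Tr\rho(x)/f_\rho$. Here $\rho$ runs over the
irreducible representations of $K_\C$, and the $f_\rho$ are positive rational
numbers. Indeed, $n/f_\rho$ is the dimension of a simple object of the
center of $\cC$, by \cite[Theorem 2.13]{os} and
\cite[Propositions 8.23, 8.24]{eno}.
\item[(F)] If the radical of $H$ is a quasi-Hopf ideal of prime codimension
$\ell$, then $H$ is twist equivalent to a Hopf algebra or
$n\in\{\ell,\ell^3,32\}$ \cite{eg2}.
\end{enumerate}

We say that a module $X$ is {\it generating} if every simple module is a
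composition factor of $X^{\ot j}$ for some $j\geq0$.

\begin{lemma}\label{pf}
Let $X$ be a module, $\rho$ an irreducible representation of $K_\C$ and $\mu$
an eigenvalue of $\rho(X)$. Then $|\mu|\leq d(X)$. If $X$ is generating and
$\rho\neq d$, then $\mu\neq d(X)$. If moreover $\one$ is a composition factor
of $X$, then $|\mu|<d(X)$.
\end{lemma}
\begin{proof}
Left multiplication by $X$ on $K$ is a nonnegative matrix with the positive
left eigenvector $d$, so its spectral radius is $d(X)$. If $X$ is generating,
this matrix is irreducible, because $\kappa(R)V=d(V)\kappa(R)$ involves every
simple module. If $\one$ also occurs in $X$, the matrix is primitive. Both
$d$ and $\rho$ occur in the regular representation, so the Perron--Frobenius
theorem gives the result.
\end{proof}

The idea of the next lemma comes from the work of Hanaki and Uno on
association schemes of prime order \cite{hu}.

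\begin{lemma}\label{cong}
Let $Y$ be an operator on a space of dimension $m$, where $m$ is a power of a
prime $\ell$, such that $\Tr(Y^j)\in m\Z$ for all $j\geq0$. Suppose that the
eigenvalues of $Y$ are algebraic integers of absolute value at most $c$, where
$c\in\Z$ is itself an eigenvalue. Then the characteristic polynomial $F$ of
$Y$ lies in $\Z[t]$ and is congruent to $(t-c)^m$ modulo $\ell$. Every monic
irreducible factor $g\neq t-c$ of $F$ in $\Z[t]$ satisfies
\[
\sum_{g(\mu)=0}(c-\mu)\geq\ell .
\]
\end{lemma}
\begin{proof}
By Newton's formulas $F$ has rational coefficients, so $F\in\Z[t]$. By
Hensel's lemma, $F=F_1F_2$ with monic factors in $\Z_\ell[t]$, where
$F_1\equiv(t-c)^i$ modulo $\ell$, $i\geq1$, and $F_2(c)$ is a unit. The
projection onto $\ker F_1(Y)$ along $\ker F_2(Y)$ is a polynomial in $Y$ over
$\Z_\ell$. Its trace $i$ therefore lies in $m\Z_\ell$, so $i=m$. It follows
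that $g$ is a power of $t-c$ modulo $\ell$, so the displayed sum is an integer
divisible by $\ell$. Each of its terms has positive real part.
\end{proof}

\section{The class equation}

For a module $V$, let $T(V)$ be the quotient of
$\bigoplus_P\Hom(P,V\ot P)$, where $P$ runs over the projective modules, by
the relations
\[
[f\circ g]=[(\id_V\ot g)\circ f],\qquad
f:P\to V\ot P',\quad g:P'\to P .
\]
The class of an element of $\Hom(P\oplus P',V\ot(P\oplus P'))$ is the sum of
the classes of its diagonal blocks. So the maps with $P=H$ already span
$T(V)$. In fact $T(V)$ is the quasi-Hopf bimodule $V\ot H$ of \cite{hn,pvo}
modulo the commutators $h\cdot m-m\cdot h$, but the description above is more
convenient.

For a module $X$, put $[f]\cdot X=[f\ot\id_X]$. An exact sequence
$0\to X'\to X\to X''\to0$ splits after tensoring with $P$, and then
$f\ot\id_X$ is block triangular. Hence we get a right action of $K$ on $T(V)$,
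natural in $V$. The functor $T$ is a cokernel of a map between exact functors,
so it is right exact. Consequently there is a module $L$ with a natural
isomorphism
\begin{equation}\label{rep}
\Hom(V,L)\simeq\Hom_\C(T(V),\C),
\end{equation}
and $K_\C$ acts on $L$ from the left by $H$-linear maps. This module is a
variant of the adjoint object used in the character theory of \cite{sh}.
The proof of (i) below is a concrete instance of the symmetry of iterated
traces, cf.\ \cite{bn}.

\begin{proposition}\label{L}
The module $L$ has dimension $n$ and the following properties.
\begin{enumerate}
\item[(i)] $\Tr_L(X)\in n\Z_{\geq0}$ for every module $X$.
\item[(ii)] If $0\neq x\in K_\C$, then $xL$ has a submodule isomorphic to
$\one$. In particular, $K_\C$ acts faithfully on $L$.
\item[(iii)] If $e\in K_\C$ is an idempotent and $M=eL$, then
$M\,X^{**}=X\,M$ in $K$ for every module $X$.
\item[(iv)] If $e\in I_\C$ is an idempotent, then $eL$ is projective.
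\end{enumerate}
\end{proposition}
\begin{proof}
For $f:P\to H\ot P$ put $\theta(f)=\sum_j\pi_{y^j}(f(y_j))\in H$, where
$y_j$, $y^j$ are dual bases for $P$. By (\ref{nat}), this defines a linear map
$\theta:T(H)\to H$. For $h\in H$, the map $\iota_h:H\to H\ot H$ satisfies
$\theta(\iota_h)=h$. Every map $H\to H\ot H$ is a sum of maps
$\iota_h\circ g$ with $g\in\End(H)$, and $[\iota_h\circ g]=[\iota_{g(h)}]$.
So $\theta$ is bijective, and $\dim L=n$ by (\ref{rep}).

(i) Choose dual bases $h_j$, $h^j$ for $H$ and $m_k$, $m^k$ for $H\ot X$. Put
\[
w_{jk}=\pi_{m^k}\circ(\iota_{h_j}\ot\id_X)\in U:=\Hom(H\ot X,H).
\]
Under $\theta$, the action of $X$ on $T(H)$ sends $h_j$ to
$\sum_kw_{jk}(m_k)$. Therefore
\begin{equation}\label{tr}
\Tr_L(X)=\sum_{j,k}h^j(w_{jk}(m_k)).
\end{equation}
We interpret this sum as a second trace. Let $T'$ be the quotient of
$\bigoplus_P\Hom(P\ot X,P)$ by the relations
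$[g\circ f]=[f\circ(g\ot\id_X)]$. It is finite dimensional, since the
canonical map $c:U\to T'$ is onto. The operator $A[f]=[\id_H\ot f]$ on $T'$
satisfies $A^2=nA$, because $H\ot H\simeq H^{\oplus n}$. So
$\Tr A\in n\Z_{\geq0}$. For $f:P\ot X\to P$ put
\[
\Theta(f)=\sum_j\pi_{y^j}\circ(\id_H\ot f)\circ(\iota_{y_j}\ot\id_X)\in U.
\]
By (\ref{nat}), $\Theta$ is well defined on $T'$. Its terms are the diagonal
blocks of $\id_H\ot f$, so $A=c\,\Theta$. For $f\in U$, (\ref{nat}) gives
$\Theta c(f)=\sum_{j,k}h^j(f(m_k))\,w_{jk}$. Hence $\Tr A=\Tr(\Theta c)$ is
the right hand side of (\ref{tr}).

(ii) Sending $f\in\End(P)$ to its trace on $\Hom(P,\one)$ defines a linear
form on $T(\one)$. By (\ref{adj}), its value on $[\id_P]\cdot x$ is
$\langle P,x^*\rangle$, where $x\mapsto x^*$ is extended linearly. This is
nonzero for some $P$. So $x$ acts nontrivially on $\Hom(\one,L)$.

(iii) For $f:P\to V\ot W\ot P$, regard $\id_W\ot f$ as a map
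$W\ot P\to(W\ot V)\ot(W\ot P)$. This gives a $K$-linear map
$T(V\ot W)\to T(W\ot V)$. Applying it twice sends $[f]$ to
$[\id_{V\ot W}\ot f]$. The latter class equals $[f]$, by the defining relation
applied to $f$ and the identity of $V\ot W\ot P$. So our map is bijective, and
\[
\dim\Hom(P\ot W,M)=\dim\Hom(W\ot P,M)
\]
for all projective $P$. By (\ref{adj}), this says that $M\,W^*={}^*W\,M$ in
$K$. Now take $W=X^*$.

(iv) Let $X$ be a direct summand of a free module $F$. The functor
$P\mapsto P\ot X$ is a natural retract of $P\mapsto P\ot_\C F$, where $H$ acts
only on $F$. Composing with the natural injection and retraction turns
$f\ot\id_X$ into an element of $\End_\C(P)\ot_\C\Hom(F,V\ot F)$. Its partial
trace over $P$ represents $[f]\cdot X$, and by naturality it depends only on
$[f]$. So the action of $X$ on $T$ factors through the exact functor
$V\mapsto\Hom(F,V\ot F)$. By (\ref{rep}), the action of $X$ on $L$ factors
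through an injective module. The same is then true for every element of
$I_\C$. Thus $eL$ is a direct summand of an injective module.
\end{proof}

For an irreducible representation $\rho$ of $K_\C$, let $z_\rho$ be its
multiplicity as a composition factor of $L$. By (ii), $z_\rho\geq1$. By (i),
Galois conjugate representations have the same multiplicity. We have
\begin{equation}\label{class}
n=\sum_\rho z_\rho\dim\rho .
\end{equation}
For a group algebra, this is the decomposition of the group into conjugacy
classes. We need a substitute for the fact that the class sizes divide $n$.
Representations of $K$ will be evaluated on $\Pi$ through $\kappa$.

\begin{definition}
An irreducible representation $\rho$ of $K_\C$ is called nondegenerate if
$\rho(a_u)\neq0$ for some matrix coefficient $u$ of $\rho$.
\end{definition}

For instance, $d$ is nondegenerate. By (\ref{dual}), the elements $a_u$, with
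$u$ a matrix coefficient of $\rho$, span the sum $\Pi_\rho$ of all left
submodules of $\Pi_\C$ isomorphic to $\rho$. By Schur's lemma, $\Pi_\rho$ acts
as zero in every other irreducible representation.

\begin{theorem}\label{ce}
Assume that $P(\one)$ is generating. If $\rho\neq d$ is nondegenerate, then
$\gcd(z_\rho,n)>1$.
\end{theorem}
\begin{proof}
Choose a basis $v_j$ in which the matrix entries $\rho_{ij}(x)$, $x\in K$, are
algebraic integers, and put $a_{ij}=a_{\rho_{ij}}$. By (\ref{dual}),
\[
x\,a_{ij}=\sum_k\rho_{kj}(x)\,a_{ik},\qquad
a_{ij}\,x=\sum_k\rho_{ik}(x^{**})\,a_{kj}.
\]
By the first formula, $v_j\mapsto\rho(a_{ij})v_l$ is a $K$-linear map for
fixed $i$ and $l$. So there is a matrix $b=(b_{il})$ with
\begin{equation}\label{b}
\rho(a_{ij})\,v_l=b_{il}\,v_j .
\end{equation}
Its entries are algebraic integers, and $b\neq0$ by nondegeneracy. The second
formula gives $b\rho(x)=\rho(x^{**})b$. So the kernel of $b$ is a
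subrepresentation, and $b$ is invertible. Now
\[
z_\rho\,b_{ij}=\Tr_L(\kappa(a_{ij}))=\sum_V\rho_{ij}(V^*)\Tr_L(P(V))
\]
is $n$ times an algebraic integer, by Proposition \ref{L}(i). Suppose that
$\gcd(z_\rho,n)=1$. Then the entries of $b/n$ are algebraic integers. So, if
$\beta$ is an eigenvalue of $b$, then $\beta/n$ is a nonzero algebraic integer.

Consider $\Omega=\sum_V\kappa(P(V))\ot V^*$ in $K\ot K$, which is the
Grothendieck ring of the quasi-Hopf algebra $H\ot H$. It is the class of a
module of dimension $n$ in which the trivial module occurs. This module is
generating: the term $\kappa(P(\one))\ot\one$ produces all $W\ot\one$, and
multiplying these by the other terms produces all $W\ot V^*$. By (\ref{b}),
\[
(\rho\ot\rho)(\Omega)(v_l\ot v_j)=\sum_i\rho(a_{ij})v_l\ot v_i
=v_j\ot bv_l .
\]
So if $bv=\beta v$, then $v\ot v$ is an eigenvector of
$(\rho\ot\rho)(\Omega)$ with eigenvalue $\beta$. Lemma \ref{pf} gives
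$|\beta|<n$. The same applies to the Galois conjugates of $\rho$ and $\beta$.
Thus all conjugates of $\beta/n$ have absolute value less than $1$, which is
impossible.
\end{proof}

The next lemma provides nondegenerate representations. It is modeled on
Brauer's theory of blocks of defect one.

\begin{lemma}\label{defect}
Let $\ell$ be a prime dividing $n$ exactly once, and let $e$ be a primitive
idempotent of $\Gamma=K\ot\Z_\ell$ with $d(e)=1$. Then every irreducible
representation $\rho$ with $\rho(e)\neq0$ is nondegenerate.
\end{lemma}
\begin{proof}
We may assume $\rho\neq d$. If $\ell$ divided the dimension of every
projective module, then $e_0\in\Gamma$ by (\ref{reg}), so $e=e_0$ and
$\rho(e)=0$. Hence some $x\in I$ has $d(x)$ prime to $\ell$. The ring
$e\Gamma e$ is local, and $d$ modulo $\ell$ is its residue map. So $exe$ is a
unit in it, and $e\in I\ot\Z_\ell$.

Write $\Pi'=\Pi\ot\Z_\ell$. The maps $\kappa:\Pi'e\to\Gamma e$ and
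$\kappa:e\Pi'\to e\Gamma$ are then onto. By (\ref{dual}), $\Pi'e$ is the
$\Z_\ell$-dual of $e^{**}\Gamma$, and $e\Pi'$ has the same rank as $\Gamma e$.
Also $e^{**}\Gamma\simeq e\Gamma$, since both are projective covers of the
module $\mathbb{F}_\ell$ given by $d$. Comparing ranks, we see that
$\kappa:\Pi'e\to\Gamma e$ is an isomorphism. Thus $\Gamma e/\ell\Gamma e$ is
dual to $e\Gamma/\ell e\Gamma$ and has a simple socle. Since $R=Re$ is nonzero
modulo $\ell$ in $\Pi'$, this socle is spanned by $\kappa(R)$.

Let $N$ be the intersection of $\Gamma e$ with the radical of
$K\ot\Q_\ell$, and suppose $N\neq0$. Since $\Gamma e/N$ is torsion free,
$N/\ell N$ is a nonzero submodule of $\Gamma e/\ell\Gamma e$, so it contains
the socle. Hence $\kappa(R)=\nu+\ell y$ with $\nu\in N$ and $y\in\Gamma e$.
Now $d(y)=n/\ell$ is a unit, so $\Gamma y=\Gamma e$. But $\rho$ kills
$\kappa(R)$ and $\nu$, hence it kills $y$ and $e$, a contradiction.

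So $N=0$, and $\Pi_\C e\simeq K_\C e$ is a semisimple left module. Therefore
$e\in\sum_{\rho'}\kappa(\Pi_{\rho'})$. Since $\rho(e)\neq0$, we obtain
$\rho(\Pi_\rho)\neq0$.
\end{proof}

\section{The structure theorem}

We need two more results, both of which hold far beyond dimension $pq$.

\begin{theorem}\label{index}
Let $B$ be a semisimple quotient of $H$ such that $n/\dim B$ is a prime. Then
either $H$ is semisimple, or the kernel of $H\to B$ is the Jacobson radical
of $H$.
\end{theorem}
\begin{proof}
Put $\ell=n/\dim B$, and let $K_B\subset K$ be the Grothendieck ring of $B$.
Let $\lambda(x)$ be the coefficient of $\one$ in $x\in K_B$, and let $\tau$ be
the restriction of $\frac1n\Tr_L$ to $K_B$. We first show that
$\tau=\lambda$.

By Proposition \ref{L}(ii), $\tau=\sum_\sigma w_\sigma\Tr\sigma$ with positive
rational $w_\sigma$, where $\sigma$ runs over all irreducible representations
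of $K_B$. By Proposition \ref{L}(i), the element $\omega=\sum\tau(V)V^*$,
summed over the simple $B$-modules, lies in $K_B$. It satisfies
$\tau(x)=\lambda(\omega x)$, so by (E) it acts in $\sigma$ as the scalar
$w_\sigma f_\sigma$. This scalar is a positive rational algebraic integer,
hence $w_\sigma\geq1/f_\sigma$. Since $\tau(\one)=1=\lambda(\one)$, we have
equality for all $\sigma$, as claimed.

Let $\Lambda\in K_\Q$ be the class of the regular $B$-module divided by
$\dim B$. It is an idempotent which commutes with $K_B$ and is fixed by the
double dual. The space $W=\Lambda L$ has dimension $n\tau(\Lambda)=\ell$. Let
$y$ be the class of a module, and suppose that $y$ commutes with $\Lambda$.
Then $\Tr_W(y^j)=\Tr_L(y^j\Lambda)\in\ell\Z_{\geq0}$, and $d(y)$ is an
eigenvalue of $y$ on $W$. So Lemma \ref{cong} applies with $c=d(y)$. The sum
of $d(y)-\mu$ over all eigenvalues is $\ell d(y)-\Tr_W(y)\leq\ell d(y)$. We
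obtain:
\begin{enumerate}
\item[(a)] if $\ell\nmid d(y)$, then $y$ is invertible on $W$;
\item[(b)] every eigenvalue $\mu\neq d(y)$ of $y$ on $W$ has algebraic
multiplicity at most $d(y)$.
\end{enumerate}
By Proposition \ref{L}(iii), the class of $eL$ commutes with $\Lambda$ for
every idempotent $e$.

Assume that $H$ is not semisimple. We have to prove that every simple
$H$-module is a $B$-module. This is clear from (\ref{reg}) if $e_0=\Lambda$,
so let $e_0\neq\Lambda$. Since $e_0\Lambda=e_0$, the module $e_0L$ is a proper
nonzero subspace of $W$. It is projective by Proposition \ref{L}(iv), and its
class is invertible on $W$ by (a). The algebra $\Lambda K_\C\Lambda$ acts
faithfully on $W$, so it follows that $\Lambda\in I_\C$.

Let $e$ be a primitive idempotent occurring in a decomposition of
$\Lambda-e_0$, and let $\rho\neq d$ be the corresponding irreducible
representation. Then $e\in I_\C$. So $M=eL$ is a projective module of
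dimension $z_\rho$, and it contains $\one$. Let $y$ be the class of $M$ with
all its composition factors which are $B$-modules removed. Then $y$ commutes
with $\Lambda$ and $d(y)<z_\rho$. Every eigenvalue of $y$ on the nonzero image
of $\rho(\Lambda)$ has multiplicity at least $z_\rho$ on $W$. By (b), it
equals $d(y)$. Hence, for $u=y+(\dim B)\Lambda$, the number $d(u)$ is an
eigenvalue of $\rho(u)$.

If $y\neq0$, the simple constituents of $u$ generate the module category of a
quotient strictly larger than $B$. By (A), this quotient is $H$. So $u$ is
generating, which contradicts Lemma \ref{pf}. Thus $y=0$.

Finally, consider the modules all of whose composition factors are
$B$-modules. They are the modules over a quotient of $H$, and $M$ is one of
them. But $M$ is not semisimple, because $\one$ is not projective. So this
quotient is strictly larger than $B$, and by (A) it is $H$.
\end{proof}

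Taking $B=\C$ and using (B), we see that a quasi-Hopf algebra of prime
dimension is semisimple.

The next proof uses the pivotal extension of \cite{eno} and the rotation
operators which define the higher Frobenius--Schur indicators \cite{ns}.

\begin{proposition}\label{piv}
A unimodular quasi-Hopf algebra of odd dimension is pivotal.
\end{proposition}
\begin{proof}
By (C), there is a tensor isomorphism $\delta:\id\to(-)^{****}$. Being
monoidal, it satisfies $\delta_{X^{**}}=\delta_X^{**}$, so the double dual
defines an action of $\Z/2$ on $\cC$. Let $\widetilde{\cC}$ be the
equivariantization. Its objects are the pairs $(X,\alpha)$ with
$\alpha:X\to X^{**}$ and $\alpha^{**}\alpha=\delta_X$. It is an integral
finite tensor category of dimension $2n$, and we write $\widetilde K$ and
$\widetilde\Pi$ for its Grothendieck groups. The class of $s=(\one,-1)$ is
central, $s^2=1$, and forgetting followed by induction is multiplication by
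$1+s$.

We claim that, for every projective object $Y=(Y,\alpha)$ of
$\widetilde{\cC}$,
\begin{equation}\label{lim}
\langle Y^{\ot 2^j},s\rangle\longrightarrow0\quad\text{in }\Z_2
\quad\text{as }j\to\infty .
\end{equation}
Put $m=2^j$ and $Z=Y^{\ot(m-1)}$. By (\ref{adj}), in $\cC$ we have
\[
\Hom(Z\ot Y,\one)\simeq\Hom(Z,Y^*)\simeq\Hom(Y^{**}\ot Z,\one).
\]
Composing with $\alpha$ gives the rotation operator $E$ on
$\Hom_{\cC}(Y^{\ot m},\one)$. Rotating the factors one at a time is the same
as rotating their tensor product, so $E^m(f)=f^{**}\circ\alpha^{\ot m}$. Hence
\[
\ker(E^m+1)=\Hom_{\widetilde{\cC}}(Y^{\ot m},s),
\]
and the eigenvalues of $E$ on this space are primitive roots of unity of order
$2m$. Now $H$, $Y$ and $\alpha$ are defined over a finitely generated subfield
$k\subset\C$, so $E$ is defined over $k$ for every $m$. Therefore the dimension
of this kernel is divisible by $[k(e^{\pi i/m}):k]$. This degree is a power of
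$2$. It tends to infinity, since $k\cap\overline{\Q}$ is a number field. This
proves (\ref{lim}).

The regular module $H$ lifts to a projective object $Y$ of
$\widetilde{\cC}$. Indeed, if $V\not\simeq V^{**}$, then
$P(V)\oplus P(V^{**})$ lifts by induction. If $V\simeq V^{**}$, then $V$
lifts, and the projective cover of a lift is a lift of $P(V)$. The group
$\widetilde\Pi\ot\Z_2$ is a ring under the tensor product, possibly without
unit. Some power $Y^N$ is idempotent modulo $2$, and then $Y^{N2^j}$ converges
to an idempotent $e$. Since $R^m=n^{m-1}R$ and $n$ is odd, the forgetful map
sends $e$ to $R/n$. So $\langle e,\one\rangle+\langle e,s\rangle=1/n$, while
$\langle e,s\rangle=0$ by (\ref{lim}). Thus the idempotent $e_-=(1-s)e/2$
satisfies
\[
\langle e_-,\one\rangle=1/(2n).
\]

The lattice $(\widetilde\Pi\ot\Z_2)e$ is a direct summand of a permutation
module for $\{1,s\}$. By the Krull--Schmidt theorem it is a permutation
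module, so the rank of its $(-1)$-eigenspace is at most that of its
$(+1)$-eigenspace. The forgetful map embeds the latter into $\Q_2R$. So the
former has rank at most one, and over $\Q_2$ it is spanned by $e_-\neq0$.
Hence $xe_-=\varphi(x)e_-$ for a ring homomorphism
$\varphi:\widetilde K\to\Q_2\subset\C$ with $\varphi(s)=-1$. By (\ref{adj}),
$\langle e_-,V\rangle=\langle V^*e_-,\one\rangle=\varphi(V^*)/(2n)$, that is,
$e_-=a_\varphi/(2n)$. The equality $e_-^2=e_-$ now reads
\[
\sum_V\varphi(V^*)\,\varphi(P(V))=2n=\sum_V d(V)\,d(P(V)),
\]
where $V$ runs over the simple objects of $\widetilde{\cC}$. Since
$|\varphi(X)|\leq d(X)$ for all $X$, we get $|\varphi(V)|=d(V)$ and
$|\varphi(P(V))|=d(P(V))$ for all $V$.

Put $\gamma_V=\varphi(V)/d(V)$. By the case of equality in the triangle
inequality, $\gamma$ is constant on the composition factors of $P(V)$, and it
equals $\gamma_V\gamma_W$ on those of $V\ot W$. So $\gamma$ defines a tensor
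automorphism of the identity functor of $\widetilde{\cC}$, with $\gamma_s=-1$.
By \cite[Section 4]{dgno}, $\cC$ is the category of modules in
$\widetilde{\cC}$ over the algebra $A=\one\oplus s$, and the action of $\Z/2$
is twisting by the automorphism $(1,-1)=\gamma_A$ of $A$. For an $A$-module
$M$, the map $\gamma_M$ is an isomorphism between $M$ and its twist. It is
natural and compatible with $\ot_A$. So $\id\simeq(-)^{**}$ as tensor
functors on $\cC$.
\end{proof}

For the next two lemmas, suppose that $n=pq$ with primes $p\leq q$, that $H$
is not semisimple, and that its only quotients are $\C$ and $H$. We will show
that this cannot happen.

Under these assumptions, $P(\one)$ and all simple modules $V\neq\one$ are
generating. The one dimensional modules generate a semisimple quotient, so
$\one$ is the only one. In particular, $H$ is unimodular. By (B), $P(\one)$
has a composition factor $V_0\neq\one$. It is not projective, since otherwise
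it would split off. The socle of $P(V_0)$ is not $\one$, by unimodularity.
Thus
\begin{equation}\label{small}
d(V)\geq2\quad\text{for }V\neq\one,\qquad d(P(V_0))\geq4 .
\end{equation}
In particular $n\neq4$.

Let $r\geq2$ be the number of simple modules. For $V\neq\one$, write the
characteristic polynomial of left multiplication by $V$ on $K$ as
$(t-d(V))\,g_V(t)$. By Lemma \ref{pf}, $g_V(d(V))\neq0$. The trace of this
multiplication is nonnegative, so, counting roots with multiplicity,
\begin{equation}\label{roots}
\sum_{g_V(\mu)=0}(d(V)-\mu)\leq r\,d(V).
\end{equation}

\begin{lemma}\label{square}
The case $p=q$ is impossible.
\end{lemma}
\begin{proof}
Here $n=p^2$ is odd. So $H$ is pivotal by Proposition \ref{piv}, and
$I_\Q\neq K_\Q$ by (D). Lemma \ref{cong} applies to the action of any module
on $L$. It shows that a module of dimension prime to $p$ is invertible on $L$,
hence in $K_\Q$. Therefore $d(P(V))=pk_V$ with positive integers $k_V$, and
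$p=\sum_Vk_Vd(V)$.

For $V\neq\one$, let $u_V\geq1$ be the number of irreducible factors of $g_V$
over $\Q$, counted with multiplicity. The roots of $g_V$ are eigenvalues of
$V$ on $L$. So Lemma \ref{cong} and (\ref{roots}) give $d(V)\geq pu_V/r$. It
follows that $\sum_{V\neq\one}k_Vu_V<r$, and thus $k_V=u_V=1$ for all
$V\neq\one$.

Since $g_V$ is irreducible, $K_\Q=\Q[V]$ is the product of $\Q e_0$ and a
field. The proper ideal $I_\Q$ contains $e_0$, so it equals $\Q e_0$.
Comparing dimensions, $\kappa(P(V_0))=\kappa(R)/p$. By (\ref{reg}), $V_0$
occurs in $P(V_0)$ with multiplicity $k_{V_0}=1$. But by (C), $V_0$ is both
the top and the socle of the non-simple module $P(V_0)$, a contradiction.
\end{proof}

\begin{lemma}\label{distinct}
The case $p<q$ is impossible.
\end{lemma}
\begin{proof}
For $\ell=p,q$, choose a primitive idempotent $e_\ell\in K\ot\Z_\ell$ with
$d(e_\ell)=1$, and let $r_\ell(\rho)$ be the rank of $\rho(e_\ell)$. By
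Proposition \ref{L}(i), $\Tr_L(e_\ell)\in n\Z_\ell$, that is,
\begin{equation}\label{mod}
z_d+\sum_{\rho\neq d}r_\ell(\rho)\,z_\rho\equiv0\pmod\ell .
\end{equation}
Divide the irreducible representations $\rho\neq d$ into the sets
$\mathcal X=\{\rho:q\nmid z_\rho\}$ and $\mathcal Y=\{\rho:q\mid z_\rho\}$,
and put
\[
\Sigma=z_d+\sum_{\rho\in\mathcal X}r_q(\rho)\,z_\rho
+\sum_{\rho\in\mathcal Y}r_p(\rho)\,z_\rho .
\]
By (\ref{mod}) for $\ell=q$, we have $q\mid\Sigma$. If $\rho\in\mathcal X$ and
one of $r_p(\rho)$, $r_q(\rho)$ is nonzero, then $\rho$ is nondegenerate by
Lemma \ref{defect}, so $p\mid z_\rho$ by Theorem \ref{ce}. Hence (\ref{mod})
for $\ell=p$ gives $p\mid\Sigma$. But $0<\Sigma\leq n$ by (\ref{class}). So
$\Sigma=n$, which means that
\begin{equation}\label{all}
\rho(e_q)=\id\quad(\rho\in\mathcal X),\qquad
\rho(e_p)=\id\quad(\rho\in\mathcal Y).
\end{equation}
By Lemma \ref{defect}, all irreducible representations are therefore
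nondegenerate. In particular none of them kills $I$, so $I_\Q=K_\Q$. If $p$ is
odd, this contradicts Proposition \ref{piv} and (D).

Let $p=2$. By (\ref{b}) and the invertibility of $b$, each $\rho$ maps
$\Pi_\rho$ onto the full matrix algebra. So $K_\C$ is the sum of its left
socle and its radical, and it is semisimple by Nakayama's lemma. By
(\ref{class}), $\mathcal Y$ has at most one element. If it has one, this
element is one dimensional and Galois invariant, hence integer valued.

Suppose $\mathcal X\neq\emptyset$, and let $V\neq\one$. By the preceding
remark, the roots of $g_V$ coming from $\mathcal X$ contribute a rational
integer to the sum in (\ref{roots}). This integer is positive. The element
$e_qVe_q-d(V)e_q$ lies in the radical of the local ring
$e_q(K\ot\Z_q)e_q$. So, by (\ref{all}), all these roots are congruent to
$d(V)$ modulo the maximal ideal of $\overline{\Z}_q$, and their contribution
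is at least $q$. The remaining root, if any, contributes a nonnegative number.
Thus $d(V)\geq q/r$ for all $V\neq\one$, and (\ref{small}) gives
\[
2q>\sum_{V\neq\one}d(V)\,d(P(V))\geq\frac qr\,\bigl(2(r-2)+4\bigr)=2q,
\]
a contradiction.

So $\mathcal X=\emptyset$ and $r=2$. Then $V_0^*\simeq V_0$, and (\ref{adj})
gives $P(V_0)\ot V_0\simeq P(\one)\oplus P(V_0)^{\oplus j}$ with $j<d(V_0)$.
Eliminating $d(P(\one))$ from (\ref{reg}), we get
$2q=(2d(V_0)-j)\,d(P(V_0))$. By (\ref{small}), both factors are at least $3$,
which is impossible.
\end{proof}

Now let $H$ be any non-semisimple quasi-Hopf algebra of dimension $pq$. By
Lemmas \ref{square} and \ref{distinct}, it has a quotient $B$ different from
$\C$ and $H$. By (A), both $\ell=\dim B$ and $n/\ell$ are primes. So $B$ is
semisimple, and by Theorem \ref{index} the kernel of $H\to B$ is the radical.
The radical is always stable under the antipode, so (F) applies, and after a
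twist $H$ is a Hopf algebra. Then $B^*$ is a group algebra \cite{zhu}, and it
is the coradical of $H^*$. So $H^*$ is pointed and not semisimple, with $\ell$
grouplike elements. By the Taft--Wilson theorem it has a nontrivial
skew-primitive element, and hence it contains a Taft algebra of dimension
$\ell^2$. By the Nichols--Zoeller theorem, $\ell^2$ divides $pq$, so $H^*$ is
this Taft algebra. Taft algebras are self-dual, and we arrive at our main
result.

\begin{theorem}\label{main}
Let $p$ and $q$ be primes, and let $H$ be a complex quasi-Hopf algebra of
dimension $pq$. If $p\neq q$, then $H$ is semisimple. If $p=q$, then $H$ is
semisimple or twist equivalent to a Taft algebra.
\end{theorem}

Together with \cite{eno,ego}, this completes the classification in these
dimensions. The theorem extends to categories whose objects need not have
integer dimensions.

\begin{proposition}
Let $\mathcal D$ be a non-semisimple finite tensor category over $\C$ of
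Frobenius--Perron dimension $pq$, where $p$ and $q$ are primes. Then $p=q$, and
$\mathcal D$ is tensor equivalent to the category of modules over a Taft
algebra.
\end{proposition}
\begin{proof}
Write $d$ for the Frobenius--Perron dimension. It is an algebraic integer at
least as large as the absolute value of each of its conjugates. So if $d(X)$
is an integer, then every composition factor of $X$ has Galois invariant, hence
integer, dimension. The objects of integer dimension therefore form a tensor
subcategory $\mathcal D_0$. It contains $P(\one)$, which is a direct summand of
the object $\bigoplus_VP(V)\ot V$ of dimension $pq$. So $\mathcal D_0$ is not
semisimple.

By \cite[Proposition 2.6 and Theorem 3.47]{eo}, $\mathcal D_0$ is the module
category of a quasi-Hopf algebra whose dimension divides $pq$. By Theorem
\ref{index}, this dimension is not a prime, so it is $pq$. Hence
$\mathcal D_0=\mathcal D$, and Theorem \ref{main} applies.
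\end{proof}

\begin{remark}{\em
For Hopf algebras, Theorem \ref{index} can be dualized: a semisimple Hopf
subalgebra of prime index in a non-semisimple finite dimensional Hopf algebra
is its coradical. In particular, a Hopf algebra in which the grouplike
elements span a Hopf subalgebra of prime index is semisimple or pointed. The
count in Lemma \ref{distinct} uses that $n$ has only two prime factors, and it
does not decide whether all quasi-Hopf algebras of square-free dimension are
semisimple.}
\end{remark}

\end{document}
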